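\documentclass[12pt,reqno]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amssymb,enumitem}
\usepackage[hypertexnames=false]{hyperref}
\setlist[enumerate]{label={\rm(\arabic*)},leftmargin=*,itemsep=3pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Aut}{\mathrm{Aut}}\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Out}{\mathrm{Out}}\newcommand{\Inndiag}{\mathrm{Inndiag}}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSL}{\mathrm{PSL}}\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\TL}{\mathrm{TL}}\newcommand{\POm}{\mathrm{P}\Omega}
\newcommand{\GamL}{\Gamma\mathrm{L}}
\newcommand{\diag}{\mathrm{diag}}\newcommand{\lcm}{\mathrm{lcm}}
\newcommand{\rA}{\mathrm{A}}\newcommand{\rB}{\mathrm{B}}
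\newcommand{\rC}{\mathrm{C}}\newcommand{\rD}{\mathrm{D}}
\newcommand{\rE}{\mathrm{E}}\newcommand{\rF}{\mathrm{F}}
\newcommand{\rG}{\mathrm{G}}\newcommand{\rH}{\mathrm{H}}
\newcommand{\bO}{\mathbf{O}}\newcommand{\bC}{\mathbf{C}}
\newcommand{\bN}{\mathbf{N}}\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\FF}{\mathbb{F}}\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}\renewcommand{\ge}{\geqslant}

\title{Finite groups with all subgroups of order $p$ fused}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every prime $p$ we classify, modulo $\bO_{p'}(G)$, the finite groups $G$ whose subgroups or elements of order $p$ form one conjugacy class or one orbit under $\Aut(G)$.
This answers a problem of Guo and Zhu, who treated $p=2$.
For odd $p$, the group $G/\bO_{p'}(G)$ has a normal homocyclic Sylow $p$-subgroup or is almost simple.
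We list the almost simple examples with noncyclic Sylow $p$-subgroups; unless the socle is $\PSL_2(p^f)$, they all have $p\le 11$.
As an application, we solve the analogue of Brauer's Problem~33 for odd primes.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and let $p$ be a prime dividing $|G|$.
Two elements, or two subgroups, of $G$ are called \textit{fused} when an automorphism of $G$ carries one to the other.
One may require the elements of order $p$, or the subgroups of order $p$, to be all conjugate or all fused.
This gives four conditions on $G$, and the weakest is that the subgroups of order $p$ be fused.
Guo and Zhu~\cite[Problem~1.1]{GZ} asked about all four.

\begin{problem}\label{prob}
Determine the finite groups in which the elements, or the subgroups, of a given prime order $p$ form one conjugacy class or one fusion class.
\end{problem}

For $p$-groups the answer is due to Shult~\cite{Shult} when $p$ is odd, and was completed by Li and Zhu~\cite{LiZhu} when $p=2$.
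The $p$-solvable groups were studied by Gasch\"utz and Yen~\cite{GY} and by Gross~\cite{Gross}: they have $p$-length $1$, apart from one exception for $p=2$.
Beyond $p$-solvable groups, most of what is known concerns involutions.
Yamaki~\cite{Yamaki} dealt with simple groups.
Li and Zeng~\cite{LiZeng} dealt with almost simple groups, and solved Brauer's Problem~33, which asks for the Sylow $2$-subgroups of groups with one class of involutions.
Guo and Zhu~\cite{GZ} then showed that a nonsolvable group $G$ with fused involutions has only one class of involutions, and that $G/\bO_{2'}(G)$ is almost quasisimple.

For odd $p$, the results known to us need stronger hypotheses.
K\"ulshammer, Navarro, Sambale and Tiep~\cite{KNST} found the Sylow $p$-subgroups of the groups in which all nontrivial $p$-elements are conjugate, a condition which forces exponent $p$; see also~\cite{HST}.
Costantini and Jabara~\cite{CJ} studied groups in which any two cyclic subgroups of equal order are conjugate.

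Our main result covers every prime, assumes only the weakest of the four conditions, and has a converse.

\begin{theorem}\label{thm:main}
Let $G$ be a finite group of order divisible by $p$ whose subgroups of order $p$ are fused.
Let $X=G/\bO_{p'}(G)$ and let $P$ be a Sylow $p$-subgroup of $X$.
Then one of the following holds.
\begin{enumerate}
\item $X=P{:}H$, where $P$ is homocyclic or a Suzuki $2$-group, $H$ is a $p'$-subgroup of $\Aut(P)$, and $\bN_{\Aut(P)}(H)$ is transitive on the elements of order $p$ of $P$.
\item $p$ is odd, $X$ is almost simple with socle $S$, and $p\nmid|X:S|$.
Either $P$ is cyclic, or $(S,p)$ appears in Table~$\ref{tab:main}$.
If $(S,p)=(\POm_8^+(q),5)$, then $\bN_{\Aut(S)}(X)$ is transitive on the three end nodes of the Dynkin diagram.
\item $p=2$, $P$ is generalized quaternion, and $X$ has a unique involution.
\item $p=2$ and $X$ is almost simple with one conjugacy class of involutions.
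\end{enumerate}
Conversely, the subgroups of order $p$ are fused in every group $X$ described in {\rm(1)--(4)}.
So are the elements of order $p$, except possibly in case~{\rm(2)} with $P$ cyclic.
\end{theorem}

In Table~\ref{tab:main}, $s$ and $c$ are the numbers of conjugacy classes of subgroups and of elements of order $p$ in $S$.
The integer $a\ge1$ is determined by $|S|$, and
\[
P_a=\{(u,v,w)\in\rC_{3^a}^3:uvw=1\}{:}\rC_3,
\]
where $\rC_3$ permutes the coordinates cyclically. Thus $P_1=3^{1+2}_+$.

\begin{table}[htb]
\centering
\caption{Simple groups with noncyclic Sylow $p$-subgroups whose subgroups of order $p$ are fused, $p$ odd}\label{tab:main}
\footnotesize
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{clllcc}
\hline
$p$ & $S$ & condition & $P$ & $s$ & $c$\\
\hline
any & $\PSL_2(p^f)$ & $f\ge2$ & $\rC_p^f$ & $\gcd(2,f)$ & $2$\\
\hline
$3$ & $\PSL_3(q)$ & $q\equiv4,7\pmod 9$ & $\rC_3^2$ & $1$ & $1$\\
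 & $\PSU_3(q)$ & $q\equiv2,5\pmod 9$, $q>2$ & $\rC_3^2$ & $1$ & $1$\\
 & $\Sp_4(2^f)$ & $f\ge2$ & $\rC_{3^a}^2$ & $2$ & $2$\\
 & ${}^2\rF_4(2^f)'$ & $f$ odd & $P_a$ & $1$ & $1$\\
 & $\mathrm{M}_{11},\mathrm{M}_{22},\mathrm{M}_{23},\mathrm{HS}$ & -- & $\rC_3^2$ & $1$ & $1$\\
 & $\mathrm{O'N}$ & -- & $\rC_3^4$ & $1$ & $1$\\
 & $\mathrm{Ru},\mathrm{J}_4$ & -- & $P_1$ & $1$ & $1$\\
\hline
$5$ & $\POm_8^+(q)$ & $q\equiv\pm2\pmod5$ & $\rC_{5^a}^2$ & $3$ & $3$\\
 & $\rG_2(3^f)$ & $f$ even & $\rC_{5^a}^2$ & $2$ & $4$\\
 & $\rF_4(q),\rE_6(q),{}^2\rE_6(q),\rE_7(q)$ & $q\equiv\pm2\pmod5$ & $\rC_{5^a}^2$ & $1$ & $1$\\
 & ${}^2\rF_4(2^f)'$ & $f$ odd & $\rC_{5^a}^2$ & $1$ & $1$\\
 & $\mathrm{He},\mathrm{Fi}_{22},\mathrm{Fi}_{23},\mathrm{Fi}_{24}'$ & -- & $\rC_5^2$ & $1$ & $1$\\
 & $\mathrm{Th}$ & -- & $5^{1+2}_+$ & $1$ & $1$\\
\hline
$7$ & $\rF_4(2^f)$ & $3\nmid f$ & $\rC_{7^a}^2$ & $2$ & $2$\\
 & $\mathrm{Th},\mathbb{B}$ & -- & $\rC_7^2$ & $1$ & $1$\\
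\hline
$11$ & $\rE_8(q)$ & $q\not\equiv0,\pm1\pmod{11}$ & $\rC_{11^a}^2$ & $1$ & $1$\\
 & ${}^2\rF_4(2^f)$ & $f\equiv5\pmod{10}$ & $\rC_{11^a}^2$ & $1$ & $5$\\
 & $\mathbb{M}$ & -- & $\rC_{11}^2$ & $1$ & $1$\\
\hline
\end{tabular}
\end{table}

The groups in (3) and (4) are known and are listed in Theorem~\ref{thm:two}.
For $p=2$ the structure of $X$ is essentially that found in~\cite{GZ,Gross}; we include this case because the reduction handles it with little extra work and without a computer.
One correction is needed.
The binary octahedral group has a unique involution and $2$-length $2$, so it is an exception to \cite[Theorem~1.1(1)]{GZ}.
It is the exception found by Gross, and it belongs to case~(3).

The other three conditions in Problem~\ref{prob} are decided by Lemma~\ref{lem:affine} and Theorems~\ref{thm:simple} and~\ref{thm:cyclic}, which describe the classes of elements of order $p$ and the action of automorphisms on them.
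Conjugacy in $G$ is equivalent to conjugacy in $X$.
Fusion in $G$ depends in addition on which automorphisms of $X$ lift to $G$, as $G=\rA_4\times\rC_3$ shows for $p=3$; see Lemma~\ref{lem:core}.

In particular, we can say exactly how far the implication ``fused implies conjugate'' of Guo and Zhu extends to odd primes.

\begin{theorem}\label{thm:conj}
Let $G$ be a finite group which is not $p$-solvable and whose subgroups of order $p$ are fused.
Then these subgroups form at most three conjugacy classes.
They form a single class unless $G/\bO_{p'}(G)$ is almost simple with socle $S$, where $p$ is odd and $(S,p)$ is one of
\begin{gather*}
(\PSL_2(p^{2k}),p),\qquad (\Sp_4(2^f),3),\qquad (\rG_2(9^k),5),\\
(\POm_8^+(q),5)\text{ with }q\equiv\pm2\ (\mathrm{mod}\ 5),\qquad (\rF_4(2^f),7)\text{ with }3\nmid f.
\end{gather*}
In each of these simple groups the subgroups of order $p$ are fused but not all conjugate.
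\end{theorem}

Our application is the analogue of Brauer's Problem~33 for odd primes.
It removes the restriction to exponent $p$ from the list of Sylow subgroups in~\cite{KNST}.

\begin{theorem}\label{thm:sylow}
Let $p$ be odd and let $P\ne1$ be a finite $p$-group. The following are equivalent.
\begin{enumerate}
\item $P$ is a Sylow subgroup of a finite group whose elements of order $p$ are conjugate.
\item $P$ is a Sylow subgroup of a finite group whose subgroups of order $p$ are fused.
\item $P$ is homocyclic, or $P\cong 5^{1+2}_+$, or $P\cong P_a$ for some $a\ge1$.
\end{enumerate}
\end{theorem}

The proofs use the classification of finite simple groups.

\subsection*{Terminology and notation}
We write $\bO_p(G)$ and $\bO_{p'}(G)$ for the largest normal $p$-subgroup and $p'$-subgroup of $G$, and $\rE(G)$ for the product of its components.
A \textit{homocyclic} $p$-group is a group $\rC_{p^a}^n$.
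A \textit{Suzuki $2$-group} is a nonabelian $2$-group with at least two involutions on which some cyclic group of automorphisms is transitive.
A linear group is \textit{transitive} if it has one orbit on the nonzero vectors.
We denote by $J_k$ a unipotent Jordan block of size $k$.
For $\eps=\pm1$, the symbol $\SL_n^\eps(q)$ means $\SL_n(q)$ if $\eps=1$ and $\SU_n(q)$ if $\eps=-1$, and similarly for related groups.

\section{Preliminaries}

We first pass to the quotient by $\bO_{p'}(G)$, and then state the known results that we need.

\begin{lemma}\label{lem:core}
Let $O=\bO_{p'}(G)$ and $\Inn(G)\le A\le\Aut(G)$.
The quotient map induces a bijection between the $A$-orbits on elements of order $p$ of $G$ and of $G/O$.
The same holds for subgroups of order $p$.
\end{lemma}
\begin{proof}
An element of order $p$ of $G/O$ has a preimage of order $p$.
If $x,y$ have order $p$ and $xO=yO$, then $\langle x\rangle$ and $\langle y\rangle$ are Sylow subgroups of $O\langle x\rangle$.
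So $\langle x\rangle^g=\langle y\rangle$ for some $g\in O$, and $x^gO=yO$ gives $x^g=y$.
Both assertions follow.
\end{proof}

\begin{theorem}[{\cite{Shult}, \cite[Theorem~1.1]{LiZhu}}]\label{thm:pgroup}
A finite $p$-group whose subgroups of order $p$ are fused is homocyclic, or generalized quaternion, or a Suzuki $2$-group with solvable automorphism group.
\end{theorem}

For odd $q$, let $\TL_2(q)$ be the extension $2.\PGL_2(q)$ with a unique involution.
Thus $\TL_2(3)$ is the binary octahedral group.
The three parts of the next theorem come from \cite{Gross}, from \cite{GW,BC}, and from \cite{Yamaki,LiZeng}, respectively.

\begin{theorem}\label{thm:two}
Let $X$ be a finite group with $\bO_{2'}(X)=1$.
\begin{enumerate}
\item If $X$ is solvable and its involutions are fused, then $X$ has a normal Sylow $2$-subgroup or $X\cong\TL_2(3)$.
\item If $X$ has a unique involution, then $X$ is cyclic, generalized quaternion, $2.\rA_7$, $\SL_2(q){:}C$ or $\TL_2(q){:}C$, where $q\ge3$ is odd and $C$ is a group of field automorphisms of odd order.
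\item Let $X$ be almost simple with socle $S$.
Its involutions are fused if and only if they are conjugate.
This happens exactly when $S$ is one of
\begin{gather*}
\PSL_2(q),\ \PSL_3^\eps(q),\ \PSL_4^\eps(q)\ (q\equiv4+\eps\bmod 8),\ {}^2\rB_2(q),\ {}^2\rG_2(q),\\
\rG_2(q)\text{ and }{}^3\rD_4(q)\ (q\text{ odd}),\\
\rA_7,\ \mathrm{M}_{11},\ \mathrm{M}_{22},\ \mathrm{M}_{23},\ \mathrm{J}_1,\ \mathrm{J}_3,\ \mathrm{McL},\ \mathrm{O'N},\ \mathrm{Ly},\ \mathrm{Th},
\end{gather*}
and either $|X:S|$ is odd, or $S=\PSL_2(q)$ for an odd square $q$ and the Sylow $2$-subgroup of $X/S$ is generated by the product of the diagonal and field involutions of $\Out(S)$.
\end{enumerate}
\end{theorem}

We use the classification of transitive linear groups in the following form; see \cite{Hering} and \cite[Appendix~1]{Liebeck}.

\begin{theorem}\label{thm:hering}
Let $L\le\GL_n(p)$ be transitive and not conjugate to a subgroup of $\GamL_1(p^n)$.
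Then $L$ has an irreducible normal subgroup $R$ such that one of the following holds.
\begin{enumerate}
\item $p^n=q^a$ and $R$ is $\SL_a(q)$ with $a\ge2$, or $\Sp_a(q)'$ with $a\ge4$, or $\rG_2(q)'$ with $a=6$ and $q$ even, acting naturally.
\item $(R,p^n)=(\rA_7,2^4)$ or $(\SL_2(13),3^6)$.
\item $p^n\in\{3^4,5^2,7^2,11^2,19^2,23^2,29^2,59^2\}$ and $R$ is $\mathrm{Q}_8$, $2^{1+4}_-$ or $\SL_2(5)$.
\end{enumerate}
\end{theorem}

By Schur's lemma, $\bC_L(R)$ lies in the multiplicative group of a finite field.
Hence it is a cyclic $p'$-group, conjugate to a subgroup of $\GL_1(p^n)$.

The rest of this section concerns groups of Lie type.
Write $S=\cG^F/\bZ(\cG^F)$, where $\cG$ is a simple simply connected algebraic group in characteristic $r$ and $F$ is a Steinberg endomorphism, and let $q=r^f$ be the parameter in the name of $S$.
We regard $\Sp_4(2)'$, $\rG_2(2)'$ and ${}^2\rG_2(3)'$ as $\PSL_2(9)$, $\PSU_3(3)$ and $\PSL_2(8)$, and we count the Tits group as sporadic.

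By \cite[\S2.5]{GLS}, $\Aut(S)=\Inndiag(S){:}\Gamma$ and $|\Inndiag(S):S|=|\bZ(\cG^F)|$.
Here $\Gamma$ is generated by the field automorphism $\phi$ defined by $t\mapsto t^r$, together with the graph automorphisms if $S$ is untwisted.
For $\Sp_4(2^f)$, $\rG_2(3^f)$ and $\rF_4(2^f)$ we have $\Gamma=\langle\tau\rangle$, where $\tau^2=\phi$ and $\tau$ interchanges long and short roots.
In all other groups, automorphisms preserve root lengths.
Every automorphism of $S$ is induced by a bijective endomorphism of $\cG$.
When $p\nmid|\bZ(\cG^F)|$, we identify the elements of order $p$ of $S$ with those of $\cG^F$.

\begin{lemma}\label{lem:power}
Assume that $p\nmid r|\bZ(\cG^F)|$, and let $x\in S$ have order $p$.
Diagonal automorphisms fix the class of $x$, and $\phi$ maps it to the class of $x^r$.
In types $\rA_n$, $\rD_{2k+1}$ and $\rE_6$, the graph automorphism maps it to the class of $x^{-1}$.
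Hence $\Aut(S)$ fixes every class of subgroups of order $p$, unless $S$ is $\Sp_4(2^f)$, $\rG_2(3^f)$, $\rF_4(2^f)$ or $\POm_{4k}^+(q)$.
\end{lemma}
\begin{proof}
As $\cG$ is simply connected, $\bC_{\cG}(x)$ is connected.
By the Lang--Steinberg theorem, an element of $\cG^F$ which is $\cG$-conjugate to $x$ is therefore $\cG^F$-conjugate to $x$.
Diagonal automorphisms are induced by conjugation in $\cG$.
Also $x$ is $\cG$-conjugate to an element of the standard maximal torus.
On this torus $\phi$ is the $r$-th power map, and the graph automorphisms in question act as $-w_0$, where $w_0$ is the longest element of the Weyl group.
\end{proof}

Now let $p\ne r$ be an odd prime dividing $|S|$, and assume that $S$ is not a Suzuki or Ree group.
Write $|\cG^F|=q^N\prod_i(q^{d_i}-\eps_i)$, where the $d_i$ are the degrees of the Weyl group and the $\eps_i$ are roots of unity.
Let $d$ be the order of $q$ modulo $p$, so that $p$ divides the cyclotomic value $\Phi_m(q)$ exactly when $m=dp^j$ with $j\ge0$.
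Let $n_d\ge1$ be the multiplicity of $\Phi_d$ in the order polynomial, and let $\zeta$ be a primitive complex $d$-th root of unity.
Choose a Sylow $\Phi_d$-torus $\cT$ and put
\[
E=\{x\in\cT^F:x^p=1\},\qquad W=\bN_{\cG^F}(\cT)/\bC_{\cG^F}(\cT).
\]
We use the following facts from the theory of Brou\'e and Malle; see \cite{BM,BMM,EM,LS} and \cite[\S25]{MT}.
\begin{enumerate}[label={\rm(T\arabic*)}]
\item The Sylow $p$-subgroup of $\cT^F$ is homocyclic of rank $n_d$.
It is a Sylow subgroup of $\cG^F$ if no $\Phi_{dp^j}$ with $j\ge1$ divides the order polynomial.
\item The Sylow $\Phi_d$-tori are conjugate under $\cG^F$.
Two elements of $E$ are conjugate in $\cG^F$ if and only if they lie in one $W$-orbit.
\item The cocharacter lattice $Y$ of $\cT$ is a $\ZZ[\zeta]$-module of rank $n_d$ on which $F$ acts as $q\zeta$.
The group $W$ acts on $Y$ as a complex reflection group, and its degrees are the $d_i$ with $\zeta^{d_i}=\eps_i$.
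\item The $W$-module $E$ is a reduction modulo $p$ of the reflection representation.
\end{enumerate}
For (T4), note that $\cT^F\cong Y/(F-1)Y$, so $E\cong Y/\mathfrak pY$ for the prime ideal $\mathfrak p=(p,q\zeta-1)$.

For the Suzuki and Ree groups and $p\ge5$, the same theory applies with cyclotomic polynomials over $\mathbb Q(\sqrt r)$; see \cite{BM,BMM,EM}.
It gives a torus $\cT$ such that $\cT^F$ contains a homocyclic Sylow $p$-subgroup of $S$, the group $W$ is a reflection group, and (T2) and (T4) hold.
The Sylow subgroup has rank $2$ if $S={}^2\rF_4(q)$ and $p\mid q^4-1$, and is cyclic otherwise.

\section{Finite groups with one fusion class of subgroups of order $p$}

\subsection{A reduction theorem}

The aim of this subsection is the following result.

\begin{theorem}\label{thm:reduction}
Let $X\ne1$ be a finite group with $\bO_{p'}(X)=1$ whose subgroups of order $p$ are fused.
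Then one of the following holds.
\begin{enumerate}
\item $X$ is almost simple, and its socle contains all elements of order $p$.
\item $p=2$ and $X$ has a unique involution.
\item $N=\bO_p(X)$ contains $\bC_X(N)$ and all elements of order $p$, and $N$ is homocyclic or a Suzuki $2$-group with $\Aut(N)$ solvable.
\end{enumerate}
\end{theorem}

We need a lemma for $p=2$.
Its conclusion is obtained in \cite[Lemma~3.2]{GZ} with the help of a computer.

\begin{lemma}\label{lem:quasi}
Let $K$ be a quasisimple group whose centre is a $2$-group containing all involutions of $K$.
Then $K$ has a unique involution.
\end{lemma}
\begin{proof}
Let $Z=\bZ(K)$ have rank $k$, and put $\overline K=K/Z$.
For $t\in\overline K$ with $t^2=1$, choose a preimage $\tilde t$ and set $\sigma(t)=\tilde t^{\,2}Z^2\in Z/Z^2\cong\FF_2^k$.
This is independent of the preimage and constant on conjugacy classes.
If $t\ne1$ and $\tilde t^{\,2}=z^2$ with $z\in Z$, then $\tilde tz^{-1}$ is a noncentral involution.
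Hence $\sigma(t)\ne0$ for $t\ne1$.

Let $U\le\overline K$ be an elementary abelian $2$-group.
For $t,u\in U$, the element $\sigma(tu)-\sigma(t)-\sigma(u)$ is the image of $[\tilde u,\tilde t]$, and so is bilinear in $t$ and $u$.
Thus $\sigma|_U$ is given by $k$ quadratic forms without a common nontrivial zero.
By the Chevalley--Warning theorem, $U$ has rank at most $2k$.
If $\overline K$ has only one class of involutions, then $\sigma$ is constant on $U\setminus\{1\}$.
In that case one of the forms has no nontrivial zero, and $U$ has rank at most $2$.

Suppose that $k\ge2$.
By the list of Schur multipliers \cite[\S6.1]{GLS}, $k=2$ and $\overline K$ is one of
\[
\PSL_3(4),\ {}^2\rB_2(8),\ \PSU_6(2),\ \Omega_8^+(2),\ {}^2\rE_6(2),\ \POm_{4m}^+(q)\ (q\text{ odd},\ m\ge2).
\]
The first two groups have one class of involutions and contain $\rC_2^3$, which is impossible.
The others contain $\rC_2^6$, which is also impossible.
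Indeed, $\PSU_6(2)$ and $\Omega_8^+(2)$ have parabolic subgroups with unipotent radicals $\rC_2^9$ and $\rC_2^6$, and $\Omega_8^+(2)<\rF_4(2)<{}^2\rE_6(2)$.
In $\POm_{4m}^+(q)$, the even sign changes of an orthonormal basis give $\rC_2^{4m-2}$.
Therefore $Z$ is cyclic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Let $M$ be a minimal characteristic subgroup of $X$.
Then $p$ divides $|M|$, so $M$ contains every element of order $p$.

Suppose that $M$ is a direct product of isomorphic nonabelian simple groups.
A subgroup of order $p$ inside one factor cannot be fused to one which projects nontrivially to two factors.
So $M$ is simple.
The normal subgroup $\bC_X(M)$ meets $M$ trivially, so it is a $p'$-group and hence trivial.
Thus (1) holds.

Now let $M$ be an elementary abelian $p$-group, and assume that (2) fails.
We claim that $\rE(X)=1$.
Since $[\rE(X),M]=1$, all elements of order $p$ of $\rE(X)$ are central in $\rE(X)$.
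If $p$ is odd, It\^o's theorem \cite[IV.5.5]{Huppert} shows that $\rE(X)$ has a normal $p$-complement.
Being perfect, $\rE(X)$ is then a $p'$-group, and so is trivial.

For $p=2$ we argue as in \cite[Lemma~3.2]{GZ}.
Suppose that $X$ has components $K_1,\dots,K_k$ with $k\ge1$.
Their centres are $2$-groups, so by Lemma~\ref{lem:quasi} each $K_i$ has a unique involution $z_i$.
The Sylow $2$-subgroups of $K_i$ are not cyclic, so they are generalized quaternion, and $z_i=y_i^2$ for some $y_i\in K_i\setminus\bZ(K_i)$.
A nonempty product of distinct $y_i$ is not central in $\rE(X)$, so its square is not $1$.
Hence $z_1,\dots,z_k$ are linearly independent in $M$.
But $\Aut(X)$ permutes the $z_i$, so they are all the involutions of $M$.
This forces $|M|=2$, contrary to our assumption.

Thus $\rE(X)=1$, and $N=\bO_p(X)$ is the generalized Fitting subgroup of $X$.
So $\bC_X(N)\le N$.
The subgroups of order $p$ of $N$ are fused, and $N$ is not generalized quaternion because (2) fails.
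Now (3) follows from Theorem~\ref{thm:pgroup}.
\end{proof}

\subsection{Groups with a nontrivial normal $p$-subgroup}

Here we deal with the third case of Theorem~\ref{thm:reduction}.

\begin{theorem}\label{thm:normal}
In case~{\rm(3)} of Theorem~$\ref{thm:reduction}$, $N$ is a Sylow $p$-subgroup of $X$.
\end{theorem}

The key step is the next lemma.
For $p=2$, subgroups of odd order without fixed vectors are used in a similar way in \cite{GZ,LiZeng}.
The subgroup $\rA_4$ below is taken from~\cite{GZ}, and $3^{1+2}{:}\rC_8$ from~\cite{LiZeng}.

\begin{lemma}\label{lem:cohom}
Let $V=\FF_p^n$, let $L\le\GL(V)$ be transitive, and let $H$ be a normal subgroup of $L$ of order divisible by $p$.
Then $H$ has a subgroup $K$ of order divisible by $p$ with $\rH^2(K,V)=0$.
\end{lemma}
\begin{proof}
We use two standard facts.
Projective modules have no cohomology in positive degrees, and $\rH^2(K,V)\cong\rH^2(K/D,\bC_V(D))$ for a normal $p'$-subgroup $D$ of $K$.

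Since $L$ is irreducible, a nontrivial normal subgroup of $L$ fixes no nonzero vector.
Thus $\bO_p(H)=1$, and if $\bO_{p'}(H)\ne1$ we may take $K=H$.
So assume that $H$ has no nontrivial solvable normal subgroup.
Then $L$ has a normal subgroup $R$ as in Theorem~\ref{thm:hering}.
As $\bC_L(R)$ is cyclic, $H\cap R\ne1$.
Since $R$ is solvable or quasisimple, it follows that $R$ is nonabelian simple and $R\le H$.
There are three cases.

\textbf{Case 1.} $p=2$, and $R$ is $\SL_a(q)$ with $a$ even, $\Sp_a(q)'$ or $\rA_7$.

Then $R$ contains $\SL_2(2^{n/2})$ acting naturally on $V$; for $\rA_7$, use $\rA_6=\Sp_4(2)'$.
Let $K$ be generated by an involution of this subgroup.
Then $V$ is a free $\FF_2K$-module.

\textbf{Case 2.} $p=2$ and $R=\rG_2(q)'$.

As a module for $\rG_2(2)'\cong\PSU_3(3)$, the space $V$ is a sum of copies of $\FF_2^6$.
Take $K=D{:}\rC_8<\PSU_3(3)$, where $D=3^{1+2}_+$.
An irreducible $\FF_2D$-module on which $\bZ(D)$ acts nontrivially has dimension $6$.
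Hence $\bC_V(D)=0$.

\textbf{Case 3.} $R=\SL_a(q)$ with $a\ge3$ odd.

As a module for $\SL_a(p)$, the space $V$ is a sum of natural modules, so we may assume that $q=p$.
Write $V=V_1\oplus V_2$ with $\dim V_1=3$.
Since $\dim V_2$ is even, there is a $p'$-subgroup $D\le\SL(V_2)$, of order at most $3$, with $\bC_{V_2}(D)=0$.
For $K_1\le\SL(V_1)$ we have $\rH^2(K_1\times D,V)\cong\rH^2(K_1,V_1)$.
So we may assume that $a=3$.

If $p\ge5$, let $K$ be generated by the commuting matrices $J_2\oplus J_1$ and $\diag(2,2,4^{-1})$.
The second has order prime to $p$ and fixes no nonzero vector.
If $p=3$, then $V$ is a free module for $K=\langle J_3\rangle$.
If $p=2$, embed $K=\rA_4$ in $\SL_3(2)$ by identifying $V$ with the even weight submodule of the permutation module $\FF_2^4$.
The latter is induced from $\rC_3$, so it is projective.
The exact sequence $0\to V\to\FF_2^4\to\FF_2\to0$ then gives $\rH^2(K,V)\cong\rH^1(\rA_4,\FF_2)=0$.
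\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
If $N$ is a Suzuki $2$-group, then $X/\bZ(N)$ embeds in the solvable group $\Aut(N)$.
Since $X$ has more than one involution, Theorem~\ref{thm:two}(1) gives the result.

Let $N$ be homocyclic, and put $V=\Omega_1(N)$ and $H=X/N$.
The kernel of $\Aut(N)\to\GL(V)$ is a $p$-group and $\bO_p(H)=1$, so $H$ is faithful on $V$.
The scalars and the image of $\Aut(X)$ generate a transitive subgroup of $\GL(V)$ in which $H$ is normal.
Suppose that $p$ divides $|H|$, and take $K\le H$ as in Lemma~\ref{lem:cohom}.
Power maps identify each nontrivial factor $\Omega_{i+1}(N)/\Omega_i(N)$ with the $K$-module $V$.
Hence $\rH^2(K,N)=0$, and the preimage of $K$ in $X$ splits over $N$.
A complement contains an element of order $p$ outside $N$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:affine}
Let $P\neq1$ be a homocyclic $p$-group or a Suzuki $2$-group, let $H$ be a $p'$-subgroup of $\Aut(P)$, and put $X=P{:}H$ and $V=\Omega_1(P)\cong\FF_p^n$.
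\begin{enumerate}
\item The classes of elements of order $p$ of $X$ are the $H$-orbits on the nonzero vectors of $V$.
The groups $\Aut(X)$ and $\bN_{\Aut(P)}(H)$ induce the same subgroup $L$ of $\GL(V)$.
\item The subgroups of order $p$ of $X$ are fused if and only if the elements of order $p$ are fused, that is, if and only if $L$ is transitive.
\item Let $P$ be homocyclic.
Then $H$ embeds in $\GL(V)$ and $L=\bN_{\GL(V)}(H)$.
If $L$ is transitive, then $H$ is conjugate to a subgroup of $\GamL_1(p^n)$, or $p^n$ is as in Theorem~$\ref{thm:hering}(3)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $V\le\bZ(P)$, which gives the first assertion.
The group $\bN_{\Aut(P)}(H)$ acts on the semidirect product $X$.
Conversely, let $\sigma\in\Aut(X)$.
By the Schur--Zassenhaus theorem we may compose $\sigma$ with conjugation by an element of $P$ so that it stabilizes $H$.
This does not change $\sigma|_V$, and now $\sigma|_P$ normalizes $H$.
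This proves (1).
If $p$ is odd, the power automorphisms of $P$ centralize $H$.
So $L$ always contains the scalars, and (2) follows.

If $P$ is homocyclic, then $\Aut(P)\to\GL(V)$ is onto and its kernel $Q$ is a $p$-group.
All complements to $Q$ in $QH$ are conjugate, so the Frattini argument gives $L=\bN_{\GL(V)}(H)$.
Suppose that $L$ has a normal subgroup $R$ as in Theorem~\ref{thm:hering}(1) or (2).
If $p^n\in\{4,9\}$, then $H$ is conjugate into $\GamL_1(p^n)$ by Sylow's theorem.
Otherwise $R$ is quasisimple of order divisible by $p$, so $[H,R]\le H\cap R\le\bZ(R)$.
Then $H\le\bC_L(R)$ by the three subgroups lemma, and $H$ is conjugate into $\GL_1(p^n)$.
\end{proof}

\subsection{Simple groups with noncyclic Sylow subgroups}

In this subsection and the next, $p$ is odd and $S$ is a nonabelian simple group of order divisible by $p$.

\begin{theorem}\label{thm:simple}
Assume that the Sylow $p$-subgroups of $S$ are not cyclic.
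The subgroups of order $p$ of $S$ are fused if and only if $(S,p)$ appears in Table~$\ref{tab:main}$.
In that case $P$, $s$ and $c$ are as listed, and $\Aut(S)$ is transitive on the $c$ classes of elements of order $p$.
If $c>1$, one of the following holds.
\begin{enumerate}
\item $S=\PSL_2(p^f)$, and the stabilizer of each of the two classes is $S{:}\langle\phi\rangle$.
\item $S=\POm_8^+(q)$, and $\Aut(S)$ acts on the three classes as it does on the end nodes of the Dynkin diagram.
\item $\Out(S)$ is cyclic.
So the overgroup of $S$ of index $m$ in $\Aut(S)$ has $\gcd(m,s)$ orbits on the subgroups and $\gcd(m,c)$ orbits on the elements of order $p$ of $S$.
\end{enumerate}
\end{theorem}

The groups of Lie type are treated in four lemmas, beginning with the defining characteristic.

\begin{lemma}\label{lem:defining}
Theorem~$\ref{thm:simple}$ holds if $S$ is of Lie type in characteristic $p$.
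\end{lemma}
\begin{proof}
Let $S=\PSL_2(p^f)$.
The nontrivial unitriangular matrices fall into two classes, according as the off-diagonal entry is a square or not.
These are fixed by $\phi$ and interchanged by $\PGL_2(p^f)$.
They give a single class of subgroups exactly when $\FF_p$ contains a nonsquare of $\FF_{p^f}$, that is, when $f$ is odd.

The group ${}^2\rG_2(q)$ has elements of order $3$ with centralizers of orders $q^3$ and $2q^2$; see~\cite{Ward}.
Every other group contains a long root element $x$ of $\cG$.
The images of the nontrivial powers of $x$ under $\Aut(S)$ are long root elements, or possibly short root elements if $S=\rG_2(3^f)$.
It suffices to find an element $u$ of order $p$ which is not of this kind.

In $\Sp_{2m}(q)$ with $m\ge2$, take $u$ with exactly two nontrivial Jordan blocks, both of size $2$.
In the remaining cases, $\cG$ has an $F$-stable subgroup $\SL_3$ generated by long root subgroups.
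Let $u$ be a regular unipotent element of its group of fixed points $\SL_3^\eps(q)$.
Then $u$ has order $p$.
On the Lie algebra of $\cG$ the map $(\mathrm{Ad}\,x-1)^2$ has rank $1$, since for a long root $\alpha$ the only $\alpha$-string of weights with more than two terms is $-\alpha,0,\alpha$.
On $\mathfrak{gl}_3$, the element $u$ acts as $J_5\oplus J_3\oplus J_1$ if $p\ge5$, and as $J_3\oplus J_3\oplus J_3$ if $p=3$.
So $(\mathrm{Ad}\,u-1)^2$ has rank at least $2$ on the hyperplane $\mathfrak{sl}_3$, and $u$ is not a long root element.
Finally, on the $7$-dimensional module of $\rG_2(3^f)$, the Jordan blocks of $u$ have sizes $3,3,1$, while those of a short root element have sizes $3,2,2$.
\end{proof}

\begin{lemma}\label{lem:classical}
Theorem~$\ref{thm:simple}$ holds if $S$ is a classical group in characteristic $r\ne p$ other than $\Sp_4(2^f)$ and $\POm_8^+(q)$.
\end{lemma}
\begin{proof}
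\textbf{Case 1.} $S=\PSL_n^\eps(q)$.

To a subgroup of order $p$ we attach a partition of $n$, namely the eigenvalue multiplicities of a matrix representing a generator.
It does not depend on the choices, and it is preserved by $\Aut(S)$.
Let $e$ be the order of $\eps q$ modulo $p$, put $k=\max(e,2)$, and let $\lambda\in\overline{\FF}_r^\times$ have order $p$.
There is $A\in\SL_k^\eps(q)$ of order $p$ with $k$ distinct eigenvalues, all different from $1$.
Indeed, if $e\ge2$ we take $A$ in a cyclic torus of order $q^e-\eps^e$ of $\GL_e^\eps(q)$, and if $e=1$ we take $A=\diag(\lambda,\lambda^{-1})$.

If $n\ge2k$, then $\diag(A,I)$ has at least two simple eigenvalues and $\diag(A,A,I)$ has at most one.
So the subgroups of order $p$ are not fused.
If $n<2k$, the Sylow $p$-subgroups are cyclic unless $e=1$ and $n=3$.
In this last case, suppose that there is $\nu$ with $\nu^{q-\eps}=1$ and $\nu^3$ of order $p$.
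Then $\diag(\nu,\nu,\nu^{-2})$ and $\diag(\lambda,\lambda^{-1},1)$ give different partitions.
Such a $\nu$ exists unless $p=3$ and $9\nmid q-\eps$.

In that situation a Sylow $3$-subgroup of $\SL_3^\eps(q)$ is $3^{1+2}_+$, so $P\cong\rC_3^2$.
Its noncentral elements have order $3$ and determinant $1$, and so have eigenvalues $1,\lambda,\lambda^2$.
They are therefore conjugate in $\SL_3^\eps(q)$, and $s=c=1$.

\textbf{Case 2.} $S=\PSp_n(q)$ with $n\ge4$, or $S$ is orthogonal of dimension $n\ge7$.

Let $U$ be the natural module.
An element of order $p$ of $S$ lifts to a unique isometry $x$ of order $p$.
Every automorphism of $S$ is induced by a semilinear map of $U$ \cite[Theorem~2.1.4]{KL}, and so preserves $\dim[U,x]$.
Take a group $Q\cong\rC_p^2$ of isometries.
Then $U$ is the orthogonal direct sum of $\bC_U(Q)$ and the spaces $[\bC_U(Z),Q]$, where $Z$ runs over the subgroups of order $p$ of $Q$.
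As $Q$ is faithful, at least two of the latter spaces, say $U_1$ and $U_2$, are nonzero.
Let $x_i$ act on $U_i$ as a generator of the group induced by $Q$, and trivially on $U_i^\perp$.
The isometries $x_1$ and $x_1x_2$ have odd order $p$, so they represent elements of $S$.
Since $[U,x_1]=U_1$ and $[U,x_1x_2]=U_1\oplus U_2$, the subgroups they generate are not fused.
\end{proof}

For the remaining groups we bound the rank of $E$ by counting roots.
The double count is the one familiar from linear codes of constant weight.

\begin{lemma}\label{lem:count}
Let $S$ be of Lie type in characteristic $r\ne p$, not a Suzuki or Ree group, and let $\Sigma$ be the root system of $\cG$.
Let $k\ge1$ be the rank of the image $\overline E$ of $E$ in $S$.
If the subgroups of order $p$ of $S$ are fused, then
\[
\lcm(2,d)\cdot\frac{p^k-1}{p-1}\le|\Sigma|.
\]
\end{lemma}
\begin{proof}
Take the roots with respect to an $F$-stable maximal torus containing $\cT$.
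Their common kernel is $\bZ(\cG)$.
So they induce characters of $\overline E$, and the set $\Psi$ of roots which are nontrivial on $\overline E$ is not empty.
For $x\in E\setminus\bZ(\cG)$, the number of roots $\alpha$ with $\alpha(x)\ne1$ is $\dim\cG-\dim\bC_{\cG}(x)$.
Automorphisms of $S$ come from bijective endomorphisms of $\cG$, so this number is a constant $b$.
Counting the pairs $(\alpha,x)\in\Psi\times\overline E$ with $\alpha(x)\ne1$ gives
\[
b\,(p^k-1)=|\Psi|\,p^{k-1}(p-1).
\]
There is a permutation $\rho$ of $\Sigma$ with $\alpha(F(t))=\rho(\alpha)(t)^q$ for all $t$ in the torus, and $F$ fixes $E$ pointwise.
Hence the multiset of characters of $\overline E$ induced by $\Psi$ is invariant under $q$-th powers, as well as under inversion.
The subgroup $\langle-1,q\rangle$ of $\FF_p^\times$ has order $e=\lcm(2,d)$.
It acts freely on the nontrivial characters of $\overline E$ and preserves their kernels.
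So $e$ divides both $b$ and $|\Psi|$.
The displayed equation now shows that $(p^k-1)/(p-1)$ divides $|\Psi|/e$.
\end{proof}

\begin{lemma}\label{lem:exceptional}
Theorem~$\ref{thm:simple}$ holds if $p\ne r$ and $S$ is $\Sp_4(2^f)$, $\POm_8^+(q)$ or an exceptional group of Lie type.
\end{lemma}
\begin{proof}
As in \cite[\S5]{HST}, we study classes by means of $W$.
The proof has four steps.

\smallskip\noindent\textbf{Step 1.} Reduction to rank $2$.

Suppose that $S$ is not a Suzuki or Ree group.
By the order formulas, a polynomial $\Phi_{dp^j}$ with $j\ge1$ can divide the order polynomial only if $d\le2$, or $S=\rE_8(q)$ and $(d,p)=(4,5)$.
In these cases $n_d\ge2$.
In all other cases $n_d\ge2$ by (T1), because the Sylow $p$-subgroups are not cyclic.

If $n_d\ge3$, the inequality of Lemma~\ref{lem:count} fails, as the following complete list shows.
Here we use $d\mid p-1$, and the fact that $k=n_d$ except for $p=3$ in type $\rE_6$ with $n_d=6$, where $k=5$.
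\[
\begin{array}{lcccc}
\hline
\text{type of }\cG & d & k & \text{left side} & |\Sigma|\\
\hline
\rD_4,\rF_4,\rE_6 & 1,2 & \ge4 & \ge80 & \le72\\
\rE_7,\rE_8 & 1,2 & \ge7 & \ge2186 & \le240\\
\rE_6,\rE_7,\rE_8 & 3,6 & \ge3 & \ge342 & \le240\\
\rE_8 & 4 & 4 & \ge624 & 240\\
\hline
\end{array}
\]
So we may assume that $n_d=2$, or that $S={}^2\rF_4(q)$ and $p\mid q^4-1$.
In particular, $p\nmid|\bZ(\cG^F)|$.

\smallskip\noindent\textbf{Step 2.} The case $p=3$ and $S\ne\Sp_4(2^f)$.

Here $S$ is $\rG_2(q)$, ${}^3\rD_4(q)$ or ${}^2\rF_4(q)$.
In the first two cases, choose $\eps\equiv q\pmod 3$ and let $\omega\in\overline{\FF}_r^\times$ have order $3$.
We have $\SL_3^\eps(q)<\rG_2(q)<{}^3\rD_4(q)$.
On an $8$-dimensional module for $\rD_4$, the composition factors of $\SL_3^\eps(q)$ are the natural module, its dual and two trivial modules.
So $\omega I$ and $\diag(\omega,\omega^{-1},1)$ have fixed spaces of dimensions $2$ and $4$.
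The subgroups they generate are not conjugate, and by Lemma~\ref{lem:power} they are not fused.

The group ${}^2\rF_4(q)$ has one class of elements of order $3$, with centralizer $\SU_3(q)$; see \cite{Malle} or \cite[Table~4.7.3A]{GLS}.
This centralizer has index prime to $3$.
So $P\cong P_a$, where $3^a$ is the $3$-part of $q+1$.

\smallskip\noindent\textbf{Step 3.} The possible primes in the remaining cases.

Now a Sylow $p$-subgroup $P$ is homocyclic of rank $2$, and we may take $E=\Omega_1(P)$.
The groups $W$ are given in \cite[Tables~1 and~3, \S3]{BMM}, and are reproduced in Table~\ref{tab:weyl}, with $\mathsf G$ indicating Shephard--Todd notation.
A term $\ell_m$ denotes a $W$-orbit of $\ell$ reflecting lines, each with pointwise stabilizer of order $m$; see \cite[Chapter~6]{LT} for the primitive groups.

\begin{table}[htb]
\centering
\caption{The reflection groups $W$ of rank $2$}\label{tab:weyl}
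\footnotesize
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lllrlc}
\hline
$S$ & condition & $W$ & $|W|$ & reflecting lines & possible $p$\\
\hline
$\Sp_4(2^f)$ & $d=1,2$ & dihedral & $8$ & $2_2+2_2$ & $3$\\
$\POm_8^+(q)$ & $d=4$ & $\mathsf G(4,2,2)$ & $16$ & $2_2+2_2+2_2$ & $5$\\
$\rG_2(q),{}^3\rD_4(q)$ & $d=1,2$ & dihedral & $12$ & $3_2+3_2$ & $5$\\
${}^3\rD_4(q)$ & $d=3,6$ & $\mathsf G_4$ & $24$ & $4_3$ & --\\
$\rF_4(q),{}^2\rE_6(q)$ & $d=3$ & $\mathsf G_5$ & $72$ & $4_3+4_3$ & $7$\\
$\rF_4(q),\rE_6(q)$ & $d=6$ & $\mathsf G_5$ & $72$ & $4_3+4_3$ & $7$\\
$\rF_4(q),\rE_6(q),{}^2\rE_6(q),\rE_7(q)$ & $d=4$ & $\mathsf G_8$ & $96$ & $6_4$ & $5$\\
$\rE_8(q)$ & $d=5,10$ & $\mathsf G_{16}$ & $600$ & $12_5$ & $11$\\
 & $d=8$ & $\mathsf G_9$ & $192$ & $12_2+6_4$ & --\\
 & $d=12$ & $\mathsf G_{10}$ & $288$ & $8_3+6_4$ & --\\
${}^2\rF_4(q)$ & $p\mid q-1$ & dihedral & $16$ & $4_2+4_2$ & $7$\\
 & $p\mid q+1$ & $\mathsf G_{12}$ & $48$ & $12_2$ & $11$\\
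 & $p\mid q^2+1$ & $\mathsf G_8$ & $96$ & $6_4$ & $5$\\
\hline
\end{tabular}
\end{table}

In every case $p\nmid|W|$.
So reduction modulo $p$ preserves the dimension of the fixed space of each subgroup of $W$.
By (T4), the reflecting lines correspond bijectively to the lines of $E$ with nontrivial pointwise stabilizer, and the correspondence preserves stabilizers and orbits.

Suppose that the subgroups of order $p$ are fused.
For $1\ne x\in E$ we have $|x^S\cap E|=|W:W_x|$ by (T2).
The left side is unchanged when $x$ is replaced by a nontrivial power.
By Sylow's theorem it is also unchanged under automorphisms of $S$.
So $|W_x|$ has a constant value $m>1$.
Thus all $p+1$ lines of $E$ are reflecting lines, with stabilizers of equal order.
This gives the last column of Table~\ref{tab:weyl}; for $\mathsf G_4$, note that $p=3$ is incompatible with $d\mid p-1$.

Conversely, let $p$ be as in the last column.
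Then $s$ is the number of orbits of reflecting lines, and $c=m(p^2-1)/|W|$.
For $\mathsf G_8$ and $\mathsf G_{16}$ we get $s=c=1$, and for $\mathsf G_{12}$ we get $s=1$ and $c=5$.
If $s>1$, Lemma~\ref{lem:power} leaves only
\[
(\Sp_4(2^f),3),\quad(\rG_2(3^f),5),\quad(\rF_4(2^f),7),\quad(\POm_8^+(q),5),
\]
with $(s,c)=(2,2)$, $(2,4)$, $(2,2)$ and $(3,3)$, respectively.
The conditions in Table~\ref{tab:weyl} translate into those in Table~\ref{tab:main}.

\smallskip\noindent\textbf{Step 4.} The classes in these four cases are fused.

In the first three cases it suffices to find $x$ of order $p$ such that the root system of $\bC_{\cG}(x)$ is nonempty and has roots of one length only.
Then $\tau$ moves the class of $\langle x\rangle$.
Let $\lambda\in\overline{\FF}_r^\times$ have order $p$.
Recall that $\langle\beta,\alpha^\vee\rangle\in\{0,\pm1\}$ when $\alpha$ is a long root and $\beta\ne\pm\alpha$ is a root.

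In $\Sp_4(q)$ and $\rG_2(q)$ we have $p\mid q^2-1$, and we take $x$ in a long root subgroup $\SL_2(q)$.
Then $x$ is $\cG$-conjugate to $\alpha^\vee(\lambda)$ with $\alpha$ long.
The roots trivial on this element are the two roots orthogonal to $\alpha$.

In $\rF_4(q)$ we have $7\mid q^2+q+1$.
We take $x$ with eigenvalues $\lambda,\lambda^2,\lambda^4$ in a subgroup $\SL_3(q)$ generated by long root subgroups.
The restriction of a root to a maximal torus of $\SL_3$ is a root of $\SL_3$, a weight of the natural module or its dual, or zero.
So the roots trivial on $x$ are those orthogonal to the long subsystem $\rA_2$.
They form a short subsystem $\rA_2$.

In $\POm_8^+(q)$, take $x\in\Omega_4^-(q)$ with eigenvalues $\lambda^{\pm1},\lambda^{\pm2},1,1,1,1$ on the natural module.
Its eigenvalues on the half-spin modules are $\lambda^{(\pm1\pm2)/2}$, with exponents read modulo $5$, and none of these is $1$.
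So triality moves the class of $\langle x\rangle$, and hence permutes the three classes cyclically.
Diagonal and field automorphisms fix the three classes by Lemma~\ref{lem:power}.
This gives part (2) of the theorem.

It remains to pass from subgroups to elements when $c>s$.
This happens only for $(r,p)=(3,5)$ and $(2,11)$.
Then $r$ generates $\FF_p^\times$, so Lemma~\ref{lem:power} shows that the elements of order $p$ are fused.
Finally, $\Out(S)$ is cyclic for $\Sp_4(2^f)$, $\rG_2(3^f)$, $\rF_4(2^f)$ and ${}^2\rF_4(2^f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
The groups of Lie type, including $\rA_6\cong\PSL_2(9)$, are covered by Lemmas~\ref{lem:defining}, \ref{lem:classical} and~\ref{lem:exceptional}.
If $S=\rA_n$ with $n\ne6$, then $n\ge2p$.
A $p$-cycle and a product of two disjoint $p$-cycles generate subgroups which are not fused.

For the sporadic groups and the Tits group we use the character tables in~\cite{Atlas}.
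Among the pairs $(S,p)$ with $p^2\mid|S|$, those in Table~\ref{tab:main} have one class of elements of order $p$, and their Sylow subgroups are as stated.
Every other pair has two elements of order $p$ with centralizers of different orders.
\end{proof}

\subsection{Simple groups with cyclic Sylow subgroups}

Assume that the Sylow $p$-subgroups of $S$ are cyclic.
Then the subgroups of order $p$ are conjugate, and only the question about elements remains.
Fix $x\in S$ of order $p$.
Let $\mu$ be the group of those $k\in\FF_p^\times$ for which $x^k$ is conjugate to $x$ in $S$.
Define a homomorphism
\[
\theta:\Aut(S)\to\FF_p^\times/\mu
\]
by requiring $x^\sigma$ to be $S$-conjugate to $x^{\theta(\sigma)}$.
For $S\le A\le\Aut(S)$, the $A$-orbits on elements of order $p$ of $S$ correspond to the cosets of $\theta(A)$.
So, for $X$ as in Theorem~\ref{thm:main}(2), the elements of order $p$ are conjugate exactly when $\theta(X)=\FF_p^\times/\mu$.
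They are fused exactly when $\theta(\bN_{\Aut(S)}(X))=\FF_p^\times/\mu$.

For sporadic groups, $\mu$ and $\theta$ can be read from~\cite{Atlas}.
For $\rA_n$ with $n\ge p+2$ we have $\mu=\FF_p^\times$.
For $\PSL_2(p)$, and for $\rA_n$ with $n\in\{p,p+1\}$ and $n\ne6$, the group $\mu$ consists of the squares and $\theta$ induces an isomorphism $\Out(S)\to\FF_p^\times/\mu$.
The remaining groups are covered by the following consequence of (T1)--(T4).

\begin{theorem}\label{thm:cyclic}
Let $S$ be of Lie type in characteristic $r\ne p$, with cyclic Sylow $p$-subgroups.
\begin{enumerate}
\item The order of $\mu$ is the unique $d_i$ for which $p\mid q^{d_i}-\eps_i$, except that the following rules apply to ${}^3\rD_4(q)$ and the Suzuki and Ree groups.
For ${}^3\rD_4(q)$ it is $4$.
For ${}^2\rB_2(q)$ and ${}^2\rG_2(q)$ it is $2$ if $p\mid q-1$, and $2r$ otherwise.
For ${}^2\rF_4(q)$ it is $6$ if $p\mid q^2-q+1$, and $12$ otherwise.
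\item The map $\theta$ is trivial on $\Inndiag(S)$, and $\theta(\phi)=r\mu$.
A graph automorphism of order $2$ in type $\rA_n$, $\rD_n$ or $\rE_6$ is mapped to $-\mu$.
Finally, $\theta(\tau)=(1+\sqrt{-1})\mu$ if $r=2$, and $\theta(\tau)=\sqrt{-3}\,\mu$ if $r=3$, for either choice of the square root in $\FF_p$.
\end{enumerate}
\end{theorem}
\begin{proof}
As the Sylow $p$-subgroups are cyclic, $p$ does not divide the order of the Schur multiplier of $S$.
So $p\nmid|\bZ(\cG^F)|$, and $E$ has order $p$.
By (T2), $\mu$ is the group induced by $W$ on $E$.
For the Suzuki and Ree groups, $W$ is cyclic of the order stated in (1), by \cite[Table~1]{BMM}, and it is faithful on $E$ by (T4).
Otherwise $n_d=1$, and by (T3) the group $W$ consists of roots of unity in $\ZZ[\zeta]$.
Its order divides $\lcm(2,d)$, which is prime to $p$, so it is again faithful on $E$.
The order of a reflection group of rank $1$ is its degree, and (1) follows from (T3).

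By Lemma~\ref{lem:power}, it remains in (2) to consider $\POm_{2m}^+(q)$ with $m$ even, and $\tau$.
In $\POm_{2m}^+(q)$ all $d_i$ are even, so $-1\in\mu$.
Also $p$ divides $q^i\pm1$ for some $i<m$.
So we may choose $x$ in a subgroup $\Omega_{2i}^\mp(q)$, where it fixes a nonsingular vector.
The reflection in this vector centralizes $x$ and induces a graph automorphism modulo $\Inndiag(S)$.
Since the graph automorphisms of order $2$ are conjugate, $\theta$ is trivial on all of them, as required.

For $\Sp_4(2^f)$, $\rG_2(3^f)$ and $\rF_4(2^f)$ we have $d=4$, $d\in\{3,6\}$ and $d\in\{8,12\}$, respectively.
In each case $\cT$ is a maximal torus and $W$ is the full group of roots of unity of $\ZZ[\zeta]$.
By (T2) we may compose $\tau$ with an inner automorphism of $\cG^F$ so that it stabilizes $\cT$.
It commutes with $F$, so it acts on $Y$ as multiplication by some $t\in\ZZ[\zeta]$.
It multiplies the Weyl group invariant quadratic form on $Y$ by $r$, so $t\bar t=r$.
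Put $t_0=1+\sqrt{-1}$ if $r=2$, and $t_0=\sqrt{-3}$ if $r=3$.
Only one prime of $\ZZ[\zeta]$ lies above $r$.
Hence $t/t_0$ is a unit all of whose conjugates have absolute value $1$, and so is a root of unity.
Reducing modulo $\mathfrak p$ gives $\theta(\tau)=t_0\mu$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main}, \ref{thm:conj} and~\ref{thm:sylow}}

One more lemma is needed to pass from simple to almost simple groups.

\begin{lemma}\label{lem:index}
Let $p$ be odd, and let $S$ be a nonabelian simple group which has nontrivial cyclic Sylow $p$-subgroups or appears with $p$ in Table~$\ref{tab:main}$.
If $S\le X\le\Aut(S)$ and $p$ divides $|X:S|$, then $X\setminus S$ contains an element of order $p$.
\end{lemma}
\begin{proof}
Since $\Out(S)$ is not a $2$-group, $S$ is of Lie type.
Suppose first that $p\nmid|\bZ(\cG^F)|$.
Then a Sylow $p$-subgroup of $\Gamma$ maps isomorphically onto one of $\Out(S)$.
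So $X$ contains a conjugate of an element of order $p$ of $\Gamma$, and this lies outside $S$.

Now let $p$ divide $|\bZ(\cG^F)|$.
Then the Sylow $p$-subgroups of $S$ are not cyclic.
By Table~\ref{tab:main}, $p=3$ and $S=\PSL_3^\eps(q)$, where $q-\eps$ is divisible by $3$ but not by $9$.
Such a $q$ is not a cube, so $3\nmid|\Gamma|$.
Hence $X$ contains $\PGL_3^\eps(q)$.
Let $\omega\in\overline{\FF}_r^\times$ have order $3$.
As $\omega$ is not a cube in the cyclic group of order $q-\eps$, the image of $\diag(\omega,1,1)$ lies outside $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:core}, the subgroups of order $p$ of $X$ are fused, so Theorem~\ref{thm:reduction} applies.

In case (3) of that theorem, Theorem~\ref{thm:normal} and the Schur--Zassenhaus theorem give $X=P{:}H$ with $H$ faithful on $P$.
Then (1) holds by Lemma~\ref{lem:affine}.
In case (2), $P$ is cyclic or generalized quaternion.
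If it is cyclic, then $X$ has a normal $2$-complement, so $X=P$ and (1) holds.
Otherwise (3) holds.

In case (1), let $S$ be the socle of $X$.
Then $\Aut(X)=\bN_{\Aut(S)}(X)$, so the subgroups of order $p$ of $S$ are fused.
If $p=2$, then (4) holds by Theorem~\ref{thm:two}(3).
If $p$ is odd, then (2) holds by Theorem~\ref{thm:simple} and Lemma~\ref{lem:index}.

We turn to the converse.
It is clear in cases (3) and (4), and follows from Lemma~\ref{lem:affine} in case (1).
In case (2), all elements of order $p$ lie in $S$.
If $P$ is cyclic, the subgroups of order $p$ are conjugate by Sylow's theorem.
So let $(S,p)$ be in Table~\ref{tab:main}, where we may assume that $c>1$.
If $S\ne\POm_8^+(q)$, then $\Out(S)$ is abelian.
Hence $\Aut(X)=\Aut(S)$, which is transitive on the elements of order $p$ by Theorem~\ref{thm:simple}.
If $S=\POm_8^+(q)$, transitivity follows from Theorem~\ref{thm:simple}(2) and the condition on $\bN_{\Aut(S)}(X)$.
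\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conj}]
By Lemma~\ref{lem:core}, we may count classes in $X=G/\bO_{p'}(G)$.
Case (1) of Theorem~\ref{thm:main} does not occur, since $G$ is not $p$-solvable.
There is one class in cases (3) and (4), and also in case (2) with $P$ cyclic.
Otherwise there are at most $s\le3$ classes.
The pairs listed in the theorem are exactly those of Table~\ref{tab:main} with $s>1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sylow}]
Clearly (1) implies (2), and (2) implies (3) by Theorem~\ref{thm:main} and Table~\ref{tab:main}.
Assume (3).
If $P$ is homocyclic of rank $n$, then a Singer subgroup of $\GL_n(p)$ lifts to a subgroup $H\le\Aut(P)$ of order $p^n-1$, and the elements of order $p$ of $P{:}H$ are conjugate.
For $P=5^{1+2}_+$ take $\mathrm{Th}$.
For $P=P_a$ take ${}^2\rF_4(q)'$ with $q=2^{3^{a-1}}$, since the $3$-part of $q+1$ is then $3^a$.
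\end{proof}

\end{document}
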